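\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}

\title[Compactness on the Thullen domain]{A short proof of the compactness theorem for operators on the Bergman space of the Thullen domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huo and Wick considered operators $T$ on the Bergman space of the Thullen domain for which $T$ and $T^*$ satisfy a uniform $L^p$ testing condition with $p>4$. They showed that such an operator is compact exactly when $\|Tk_z\|$ vanishes at the boundary. We give a short, self-contained proof for the same range of $p$, with no decomposition of the domain. It shows that $T^*T$ is dominated by a Toeplitz operator whose symbol is a multiple of a power of $\|Tk_z\|$. The method also covers finite sums of finite products of Toeplitz operators with bounded symbols.

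\medskip
\noindent
{\bf AMS Classification Numbers}: 32A25, 32A36, 47B07, 47B35
\end{abstract}

\maketitle

\section{Introduction}

For a bounded domain $\Omega\subset\mathbb C^n$ with Lebesgue measure $d\sigma$, write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. The holomorphic functions in $L^2(\Omega)$ form the Bergman space $A^2(\Omega)$. Its reproducing kernel at $z$ is $K_z$, and $k_z=K_z/\|K_z\|$. With $P$ the orthogonal projection onto $A^2(\Omega)$, each $u\in L^\infty(\Omega)$ defines a Toeplitz operator $T_uf=P(uf)$.

Compactness can often be tested on the functions $k_z$ alone. Axler and Zheng \cite{AZ} proved this on the disc for finite sums of finite products of Toeplitz operators, and Engli\v s \cite{Englis} treated bounded symmetric domains. On the disc, Zorboska \cite{Zor} and Miao and Zheng \cite{MZ} replaced the Toeplitz structure by uniform $L^p$ bounds on translates of $Tk_z$ and $T^*k_z$. Su\'arez \cite{Sua} reached the whole Toeplitz algebra of the ball by a localization argument, which was developed further in \cite{MW,IMW}. The domains in these results are homogeneous.

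The Thullen domain
\[
U^\alpha=\{z\in\mathbb C^2:|z_1|^{2/\alpha}+|z_2|^2<1\},\qquad \alpha>0,
\]
is not homogeneous unless $\alpha=1$ \cite{Thullen}. Huo and Wick \cite{HW} formulated an $L^p$ testing condition on $U^\alpha$, which is (\ref{H}) below. Their main theorem \cite[Theorem 5.1]{HW} says that if it holds for some $p>4$, then
\[
T\text{ is compact}\iff \|Tk_z\|\to0\text{ as }z\text{ tends to the boundary }\mathbf bU^\alpha.
\]
Their proof, the only earlier one we know of, builds a covering of $U^\alpha$ adapted to the Skwarczy\'nski distance, localizes $T$ to the covering, and approximates each local piece by sums of kernels.

We obtain the theorem from a single inequality: for some $s\in(0,1)$,
\begin{equation}\label{main}
\|Tf\|^2\le C\int_{U^\alpha}\|Tk_z\|^{2-2s}\,|f(z)|^2\,d\sigma(z),\qquad f\in A^2(U^\alpha).
\end{equation}
To see where it comes from, put
\[
\tau(z,w)=|\langle Tk_z,k_w\rangle|,\qquad \kappa(z,w)=|\langle k_z,k_w\rangle|.
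\]
When $p>4$, there are $s<1$ and $a>2/3$ for which
\[
\tau^s\le\tau^p\kappa^{2-p}+\kappa^a
\]
holds for arbitrary positive numbers $\tau$ and $\kappa$. The testing condition is Schur's test for the first term, with a constant test function. The second term does not involve $T$ and is handled by one elementary integral. So $\tau^s$ is already the kernel of a bounded operator, and the unused factor $\tau^{1-s}\le\|Tk_z\|^{1-s}$ supplies the weight in (\ref{main}).

The closest earlier argument is that of Axler and Zheng \cite[Section 4]{AZ} on the disc. From it we take the plan of writing $T$ as an integral operator and applying Schur's test, with smallness coming from the points $z$ near the boundary. The pointwise splitting above replaces their use of H\"older's inequality and their interpolation between $L^p$ norms. Powers of $\tau$ below one also occur in the study of Fock spaces with small exponents \cite{HLW}. The translation operators and the estimate (\ref{one}) are due to Huo and Wick, and Lemma \ref{FR} is an estimate of Forelli--Rudin type \cite{FR} that takes the place of \cite[Lemma 2.3]{HW}. No result of \cite{HW} is assumed. Apart from basic facts about Bergman spaces, we use only the classical formula for the kernel and Schur's lemma.

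Section 2 contains the kernel estimates and the integral just mentioned. Inequality (\ref{main}) is proved in Section 3. Section 4 deduces the main theorem, Theorem \ref{compact}, and then treats products of Toeplitz operators, answering a question from \cite[Section 6]{HW}. Section 5 consists of remarks.

\section{Preliminaries}

Fix $\alpha>0$. Integrals with no indicated domain are over $U^\alpha$, and $d\lambda(w)=\|K_w\|^2d\sigma(w)$. The constants implicit in $\lesssim$ and $\simeq$ may depend on $\alpha$, on exponents and on the operators under discussion, but not on points or on the functions being estimated. Set
\[
\rho(w)=1-|w_2|^2,\qquad f_\alpha(w)=w_1\rho(w)^{-\alpha/2},\qquad \delta(w)=1-|f_\alpha(w)|^2,
\]
so that $U^\alpha$ is described by $\rho>0$ and $\delta>0$. The formula of Bergman \cite{Bergman} and D'Angelo \cite{DA} reads
\[
K_z(w)=\frac{(\alpha+1)+(\alpha-1)\xi}{\pi^2(1-\bar z_2w_2)^{2+\alpha}(1-\xi)^3},\qquad \xi=\frac{\bar z_1w_1}{(1-\bar z_2w_2)^\alpha}.
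\]
Since $|1-\bar z_2w_2|^2\ge\rho(z)\rho(w)$, we have $|\xi|\le|f_\alpha(z)|<1$, and the numerator has modulus comparable to $1$. Thus each $K_z$ is bounded and has no zeros, and for $\eta$ in the unit disc $\mathbb D$,
\begin{equation}\label{K}
\|K_w\|^2\simeq\rho(w)^{-2-\alpha}\delta(w)^{-3},\qquad
|k_{(\eta,0)}(w)|\simeq\frac{(1-|\eta|^2)^{3/2}}{|1-\bar\eta w_1|^3}.
\end{equation}
In particular, $\|K_z\|\to\infty$ if and only if $z\to\mathbf bU^\alpha$. In \cite{HW} this limit is written $d(z,0)\to1$, where $d=(1-\kappa)^{1/2}$ is the Skwarczy\'nski distance. The meaning is the same, because $K_0$ is constant and so $\kappa(z,0)=\|K_0\|/\|K_z\|$.

For $\eta\in\mathbb D$, the involution $m_\eta(\zeta)=(\eta-\zeta)/(1-\bar\eta\zeta)$ of $\mathbb D$ satisfies
\begin{equation}\label{mob}
\frac{1-|m_\eta(\zeta)|^2}{1-|\zeta|^2}=|m_\eta'(\zeta)|=\frac{1-|\eta|^2}{|1-\bar\eta\zeta|^2}.
\end{equation}
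For $z\in U^\alpha$, let
\[
\varphi_{z_2}(w)=\left(w_1\Big(\frac{\sqrt{1-|z_2|^2}}{1-\bar z_2w_2}\Big)^{\alpha},\ m_{z_2}(w_2)\right).
\]
This is a holomorphic involution of $U^\alpha$, and by (\ref{mob}),
\begin{equation}\label{aut}
\varphi_{z_2}(z)=(f_\alpha(z),0),\qquad
\rho(\varphi_{z_2}(w))=\frac{\rho(z)\rho(w)}{|1-\bar z_2w_2|^2},\qquad
\delta(\varphi_{z_2}(w))=\delta(w).
\end{equation}
If $\varphi$ is a holomorphic automorphism with complex Jacobian $J\varphi$, then
\begin{equation}\label{trans}
K_v(w)=J\varphi(w)\,K_{\varphi(v)}(\varphi(w))\,\overline{J\varphi(v)}.
\end{equation}
Hence $\kappa$ and $d\lambda$ are invariant under $\varphi_{z_2}$.

\begin{lem}\label{FR}
Let $a>2/3$ and $h=\delta\rho^{1/3}$. Then for $z\in U^\alpha$,
\[
I(z):=\int\kappa(z,w)^a\,h(w)\,d\lambda(w)\lesssim h(z).
\]
\end{lem}

\begin{proof}
Put $b=3a/2>1$, $\eta=f_\alpha(z)$ and $\epsilon=\delta(z)=1-|\eta|^2$. Replacing $w$ by $\varphi_{z_2}(w)$ and using (\ref{aut}), we get
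\[
I(z)=\rho(z)^{1/3}\int\kappa((\eta,0),w)^a\,\frac{h(w)}{|1-\bar z_2w_2|^{2/3}}\,d\lambda(w).
\]
Take as coordinates $x=|w_2|^2$, $y=\delta(w)$, and the arguments $\theta,\psi\in(-\pi,\pi]$ of $w_1,w_2$, measured from those of $\eta,z_2$ (with $\arg0=0$). Then $|w_1|^2=(1-x)^\alpha(1-y)$ and $d\sigma=\frac14(1-x)^\alpha\,dx\,dy\,d\theta\,d\psi$. By (\ref{K}),
\[
d\lambda\simeq\frac{dx\,dy\,d\theta\,d\psi}{(1-x)^2y^3},\qquad
\kappa((\eta,0),w)=\frac{|k_{(\eta,0)}(w)|}{\|K_w\|}\lesssim\frac{(\epsilon y)^{3/2}(1-x)}{|1-\bar\eta w_1|^3}.
\]
Recall that $|1-re^{it}|\gtrsim1-r+|t|$ for $0\le r\le1$ and $|t|\le\pi$. Since
\[
1-|\eta w_1|^2=1-(1-\epsilon)(1-x)^\alpha(1-y)\ge\max\{\epsilon,\,1-(1-x)^\alpha,\,y\},
\]
it follows that
\[
|1-\bar\eta w_1|\gtrsim\epsilon+x+y+|\theta|,\qquad |1-\bar z_2w_2|\gtrsim|\psi|.
\]
The function $|\psi|^{-2/3}$ is integrable on $(-\pi,\pi]$, so
\[
I(z)\lesssim\rho(z)^{1/3}\epsilon^b\int_0^1(1-x)^{a-5/3}
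\left(\int_0^\infty\!\!\int_{\mathbb R}\frac{y^{b-2}\,d\theta\,dy}{(\epsilon+x+y+|\theta|)^{2b}}\right)dx.
\]
The inner double integral converges because $b>1$, and by scaling it is a constant multiple of $(\epsilon+x)^{-b}$. As $a-5/3>-1$, splitting at $x=1/2$ gives
\[
\int_0^1\frac{(1-x)^{a-5/3}}{(\epsilon+x)^b}\,dx\lesssim\epsilon^{1-b}+1\le2\epsilon^{1-b}.
\]
Therefore $I(z)\lesssim\rho(z)^{1/3}\epsilon=h(z)$.
\end{proof}

Call a measurable function $R\ge0$ on $U^\alpha\times U^\alpha$ a \emph{bounded kernel} if the operator $g\mapsto\int R(z,\cdot)g(z)\,d\lambda(z)$ is bounded on $L^2(d\lambda)$. The standard test for this property can be found in \cite[Chapter 3]{Zhu}.

\begin{lem}[Schur's Lemma]\label{Schur}
Suppose that $h$ is positive and measurable, and that for all $z,w\in U^\alpha$,
\[
\int R(z,w)h(w)\,d\lambda(w)\lesssim h(z),\qquad \int R(z,w)h(z)\,d\lambda(z)\lesssim h(w).
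\]
Then $R$ is a bounded kernel.
\end{lem}

Since $\kappa$ is symmetric, the two lemmas show that
\begin{equation}\label{kappa}
\kappa^a\text{ is a bounded kernel for every }a>2/3.
\end{equation}

\section{A sufficient condition for boundedness}

The testing condition of \cite{HW} involves $\varphi_{z_2}$ and a second map, which is not holomorphic in general. For $\eta\in\mathbb D$ it is given by
\[
\phi_\eta(w)=\big(m_\eta(w_1),\,c_\eta(w_1)w_2\big),\qquad
c_\eta(\zeta)=\frac{|1-\bar\eta\zeta|}{1-\bar\eta\zeta}\left(\frac{1-|m_\eta(\zeta)|^{2/\alpha}}{1-|\zeta|^{2/\alpha}}\right)^{1/2}.
\]
(We have shortened the formula in \cite{HW} by means of (\ref{mob}).) Its Jacobian is $J\phi_\eta(w)=m_\eta'(w_1)c_\eta(w_1)$. The map $\phi_\eta$ carries the slice of $U^\alpha$ over $w_1$ linearly onto the slice over $m_\eta(w_1)$. So by Fubini's theorem, $\int G\,d\sigma=\int(G\circ\phi_\eta)|J\phi_\eta|^2d\sigma$ for measurable $G\ge0$. Consequently
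\[
U_zF=(F\circ\varphi_{z_2})J\varphi_{z_2},\qquad V_\eta F=(F\circ\phi_\eta)J\phi_\eta,\qquad W_z=V_{f_\alpha(z)}U_z
\]
are isometries of $L^2(U^\alpha)$.

Throughout this section, $T$ and $T^*$ are linear maps from the span of the kernels $k_z$ into $A^2(U^\alpha)$ with $\langle Tk_z,k_w\rangle=\langle k_z,T^*k_w\rangle$. Boundedness is not assumed. The function $\tau$ is separately continuous, hence measurable. The testing condition is
\begin{equation}\label{H}
\sup_{z\in U^\alpha}\|W_zTk_z\|_{L^p(U^\alpha)}<\infty,\qquad
\sup_{z\in U^\alpha}\|W_zT^*k_z\|_{L^p(U^\alpha)}<\infty.
\end{equation}
Our first lemma removes the operators $W_z$ from it.

\begin{lem}\label{intr}
For $0<p<\infty$, $z\in U^\alpha$ and measurable $F$,
\[
\int|W_zF|^p\,d\sigma\simeq\int|F|^p|k_z|^{2-p}\,d\sigma.
\]
\end{lem}

\begin{proof}
Let $\eta=f_\alpha(z)$. Since $1-r^{2/\alpha}\simeq1-r^2$ on $[0,1)$, (\ref{mob}) gives $|c_\eta|^2\simeq|m_\eta'|$, and so $|J\phi_\eta(w)|\simeq|m_\eta'(w_1)|^{3/2}$. By (\ref{trans}) and (\ref{K}), also $|U_zk_z(w)|=|k_{(\eta,0)}(w)|\simeq|m_\eta'(w_1)|^{3/2}$. Hence
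\begin{equation}\label{one}
|W_zk_z(w)|\simeq\big|m_\eta'(m_\eta(w_1))\,m_\eta'(w_1)\big|^{3/2}=1.
\end{equation}
Being a weighted composition operator, $W_z$ sends $|F|^{p/2}|k_z|^{1-p/2}$ to a function of modulus $|W_zF|^{p/2}|W_zk_z|^{1-p/2}\simeq|W_zF|^{p/2}$. It preserves $L^2$ norms, finite or not, and the lemma follows.
\end{proof}

\begin{lem}\label{dom}
Suppose that $\sup_z\|Tk_z\|<\infty$ and that $\tau^s$ is a bounded kernel for some $s\in(0,1)$. Then $T$ extends to a bounded operator on $A^2(U^\alpha)$ satisfying \textup{(\ref{main})}.
\end{lem}

\begin{proof}
For $f$ in the span of the kernels,
\[
Tf(w)=\langle f,T^*K_w\rangle=\int f(z)\,\langle TK_z,K_w\rangle\,d\sigma(z).
\]
Since $\tau(z,w)\le\|Tk_z\|$, we obtain
\[
\frac{|Tf(w)|}{\|K_w\|}\le\int\tau(z,w)\frac{|f(z)|}{\|K_z\|}\,d\lambda(z)
\le\int\tau(z,w)^s\,\frac{\|Tk_z\|^{1-s}|f(z)|}{\|K_z\|}\,d\lambda(z).
\]
Taking norms in $L^2(d\lambda)$ gives (\ref{main}) for such $f$. These functions are dense and the weight in (\ref{main}) is bounded, so both $T$ and the inequality extend to $A^2(U^\alpha)$.
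\end{proof}

\begin{thm}\label{bdd}
If \textup{(\ref{H})} holds for some $p>4$, then $T$ extends to a bounded operator on $A^2(U^\alpha)$, and \textup{(\ref{main})} holds for some $s\in(0,1)$.
\end{thm}

\begin{proof}
As $U^\alpha$ has finite volume, we may assume $p<\infty$, and $\|Tk_z\|=\|W_zTk_z\|$ is bounded by (\ref{H}). Note that
\[
\tau(z,w)=\frac{|Tk_z(w)|}{\|K_w\|}=\frac{|T^*k_w(z)|}{\|K_z\|},\qquad
\kappa(z,w)=\frac{|k_z(w)|}{\|K_w\|}=\frac{|k_w(z)|}{\|K_z\|}.
\]
By Lemma \ref{intr}, condition (\ref{H}) therefore says that
\begin{equation}\label{H2}
\sup_z\int\tau^p\kappa^{2-p}\,d\lambda(w)<\infty,\qquad
\sup_w\int\tau^p\kappa^{2-p}\,d\lambda(z)<\infty.
\end{equation}
Lemma \ref{Schur} with $h=1$ shows that $\tau^p\kappa^{2-p}$ is a bounded kernel.

Since $p>4$, we have $\frac{p-2}{p-1}>\frac23$. Choose $s\in(0,1)$ so close to $1$ that
\[
a:=\frac{s(p-2)}{p-s}>\frac23.
\]
Where $\tau^{p-s}\ge\kappa^{p-2}$, we have $\tau^s\le\tau^p\kappa^{2-p}$. Where $\tau^{p-s}<\kappa^{p-2}$, we have $\tau^s<\kappa^a$. Thus
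\[
\tau^s\le\tau^p\kappa^{2-p}+\kappa^a
\]
everywhere. By (\ref{kappa}), $\tau^s$ is a bounded kernel, and Lemma \ref{dom} applies.
\end{proof}

We identify $T$ with its bounded extension. If $T$ was given on all of $A^2(U^\alpha)$ with adjoint $T^*$, the two agree, since both satisfy $Tf(w)=\langle f,T^*K_w\rangle$.

\section{Compactness of operators}

The theorem of Huo and Wick now follows.

\begin{thm}\label{compact}
Let $\alpha>0$, and let $T$ be a linear operator on $A^2(U^\alpha)$ such that
\[
\sup_{z\in U^\alpha}\|V_{f_\alpha(z)}U_zTk_z\|_{L^p(U^\alpha)}<\infty,\qquad
\sup_{z\in U^\alpha}\|V_{f_\alpha(z)}U_zT^*k_z\|_{L^p(U^\alpha)}<\infty
\]
for some $p>4$. Then $T$ is compact if and only if $\lim_{d(z,0)\to1}\|Tk_z\|=0$.
\end{thm}

\begin{proof}
Each $K_w$ is bounded, so $\langle K_w,k_z\rangle=K_w(z)/\|K_z\|\to0$ as $z\to\mathbf bU^\alpha$. Hence $k_z\to0$ weakly, and $\|Tk_z\|\to0$ if $T$ is compact.

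Conversely, suppose that $\|Tk_z\|\to0$. By Theorem \ref{bdd}, $T$ is bounded and satisfies (\ref{main}). Let $f_n\to0$ weakly, with $\|f_n\|\le1$. Given $\epsilon>0$, choose a compact set $L\subset U^\alpha$ outside which $\|Tk_z\|^{2-2s}<\epsilon$. Then
\[
\|Tf_n\|^2\lesssim\int_L|f_n|^2\,d\sigma+\epsilon,
\]
with a constant independent of $n$, $L$ and $\epsilon$. On $L$ the functions $f_n$ are uniformly bounded and tend to $0$ pointwise, so the integral tends to $0$. Thus $\|Tf_n\|\to0$, and $T$ is compact.
\end{proof}

This completes the proof of the main theorem. The rest of the section concerns Toeplitz operators, for which it is convenient to check the hypothesis of Lemma \ref{dom} directly. We need the following version of a familiar embedding of Bergman spaces with small exponents; see \cite[Chapter 2]{Zhu2} for the ball.

\begin{lem}\label{HL}
Let $0<s<1$, let $F$ be holomorphic on $U^\alpha$, and put $G(v)=|F(v)|/\|K_v\|^2$. Then
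\[
\Big(\int|F|\,d\sigma\Big)^s\lesssim N:=\int G^s\,d\lambda.
\]
\end{lem}

\begin{proof}
It suffices to show that $G(v)^s\lesssim N$ for all $v$, for then $\int|F|\,d\sigma=\int G^{1-s}G^s\,d\lambda\lesssim N^{1/s}$. By (\ref{trans}), replacing $F$ with $(F\circ\varphi_{v_2})(J\varphi_{v_2})^2$ replaces $G$ with $G\circ\varphi_{v_2}$ and leaves $N$ unchanged. So we may assume $v=(\eta,0)$. With $\epsilon=1-|\eta|$, the bidisc
\[
Q=\{w:|w_1-\eta|<\epsilon/2,\ |w_2|^2<\epsilon/(2+\alpha)\}
\]
lies in $U^\alpha$, because $1-r^{2/\alpha}\ge\min\{1,2/\alpha\}(1-r)$ on $[0,1]$. Its volume is comparable to $\epsilon^3$. On $Q$ we have $\delta(w)\le1-|w_1|^2\le3\epsilon$, so $\|K_w\|^2\gtrsim\epsilon^{-3}\simeq\|K_v\|^2$ by (\ref{K}). Since $|F|^s$ is plurisubharmonic,
\[
|F(v)|^s\lesssim\epsilon^{-3}\int_Q|F|^s\,d\sigma
\lesssim\epsilon^{-3s}\int_Q|F(w)|^s\|K_w\|^{2-2s}\,d\sigma(w)\lesssim\|K_v\|^{2s}N.\qedhere
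\]
\end{proof}

For a single Toeplitz operator, the next statement is \cite[Corollary 5.2]{HW}. The general case is asked about in the first item of \cite[Section 6]{HW}.

\begin{co}\label{toep}
Let $T$ be a finite sum of finite products of Toeplitz operators on $A^2(U^\alpha)$ with $L^\infty$ symbols. Then $T$ is compact if and only if $\lim_{d(z,0)\to1}\|Tk_z\|=0$.
\end{co}

\begin{proof}
Fix $s\in(2/3,1)$. For a bounded operator $S$, write $\tau_S(z,w)=|\langle Sk_z,k_w\rangle|$. If $u\in L^\infty$, then Lemma \ref{HL} with $F=k_w\cdot Sk_z$ gives
\[
\tau_{T_uS}(z,w)^s\le\Big(\|u\|_\infty\int|k_w\cdot Sk_z|\,d\sigma\Big)^s
\lesssim\int\tau_S(z,v)^s\,\kappa(v,w)^s\,d\lambda(v).
\]
A composition of bounded kernels is a bounded kernel. So by (\ref{kappa}), if $\tau_S^s$ is a bounded kernel, then so is $\tau_{T_uS}^s$. Starting from the identity operator, for which $\tau_I=\kappa$, and using $\tau_{S+S'}^s\le\tau_S^s+\tau_{S'}^s$, we conclude that $\tau_T^s$ is a bounded kernel. Lemma \ref{dom} yields (\ref{main}), which is all that the proof of Theorem \ref{compact} requires.
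\end{proof}

\section{Generalizations and remarks}

\noindent{\bf 1.} In Lemma \ref{dom}, the quantity $\|Tk_z\|$ served only as an upper bound for $\tau(z,w)$. Hence (\ref{main}) remains true with the smaller quantity $\sup_w|\langle Tk_z,k_w\rangle|$ in its place. In Theorem \ref{compact} and Corollary \ref{toep}, it is therefore enough for compactness that this supremum tend to $0$ at the boundary.

\medskip
\noindent{\bf 2.} Once the testing condition is written as (\ref{H2}), the proof of (\ref{main}) uses the geometry of $U^\alpha$ only through (\ref{kappa}). Let $\Omega$ be any bounded domain whose Bergman kernel has no zeros, and suppose that $\kappa^a$ is a bounded kernel on $\Omega$ for all $a>a_0$, where $0<a_0<1$. The same proof shows that (\ref{H2}) implies (\ref{main}) whenever $p>(2-a_0)/(1-a_0)$. Here $\|Tk_z\|$ is bounded by (\ref{H2}) and H\"older's inequality for the probability measure $|k_z|^2d\sigma$.

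\medskip
\noindent{\bf 3.} The constant in (\ref{main}) depends on $T$, so our argument does not extend Corollary \ref{toep} to the norm closure of the operators considered there. We also do not address the question in \cite[Section 6]{HW} of whether the vanishing of the Berezin transform $\langle Tk_z,k_z\rangle$ is enough for compactness.

\end{document}
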